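\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Dstar}{\mathcal D^*(\phi;X)}
\newcommand{\Pred}{\mathcal P(\phi;X)}
\newcommand{\sumd}{\sideset{}{^*}\sum_{d\text{ odd}}w\Big(\frac dX\Big)}
\newcommand{\ph}{\widehat\phi}

\title[The accuracy of the Ratios Conjecture]{Low-lying zeros of quadratic Dirichlet $L$-functions:\\ The accuracy of the Ratios Conjecture and further transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the $1$-level density of quadratic Dirichlet $L$-functions with the prediction of the Ratios Conjecture, for test functions whose Fourier transform is supported in $[-\sigma,\sigma]$. Under GRH the two agree up to $O(X^{-\frac38(2-\sigma)+\eps})$ for every smooth weight, and up to $O(X^{-\frac12+\eps})$ in the whole range $\sigma\le1$ for a dense class of weights. For these weights we find further phase transitions at $\sigma=\frac13,\frac15,\dots$, analogous to those of Bui and Florea over function fields. We also prove, for every weight, that the exponent $\frac12$ of the Ratios Conjecture cannot be improved once the support passes $1$.
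\end{abstract}

\maketitle

\section{Introduction}

Our subject is the distribution of the zeros near $s=\frac12$ in the family
$$\mathcal F^*(X):=\big\{L(s,\chi_{8d}):1\le|d|\le X,\ d\text{ odd and squarefree}\big\},\qquad \chi_{8d}:=\Big(\frac{8d}{\cdot}\Big).$$
For real characters, \"Ozl\"uk and Snyder \cite{OS} confirmed the symplectic prediction of Katz and Sarnak \cite{KS} for Fourier support in $(-2,2)$, assuming the Generalized Riemann Hypothesis (GRH). A much finer prediction, with square-root accuracy, was deduced by Conrey and Snaith \cite{CS} from the Ratios Conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ}. Fiorilli, Parks and S\"odergren \cite{FPS2} showed that it contains the lower order phase transition which they had found under GRH in \cite{FPS1}. We ask how accurate this prediction really is.

We use the notation of \cite{FPS2}. A \emph{weight} is an even, nonnegative Schwartz function $w\ne0$, and $\M w(s):=\int_0^\infty w(x)x^{s-1}dx$. A \emph{test function} is a real, even Schwartz function $\phi$ such that $\ph(u):=\int_\R\phi(x)e^{-2\pi ixu}dx$ has compact support, and $\sigma:=\sup(\operatorname{supp}\ph)$. With a star indicating squarefree integers, put
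$$L:=\log\frac X{2\pi e},\qquad W^*(X):=\sumd,\qquad \langle f(d)\rangle:=\frac1{W^*(X)}\sumd f(d).$$
The $1$-level density is
$$\Dstar:=\Big\langle\sum_{\gamma_{8d}}\phi\Big(\gamma_{8d}\frac L{2\pi}\Big)\Big\rangle,$$
where $\frac12+i\gamma_{8d}$ runs over the nontrivial zeros of $L(s,\chi_{8d})$. Implied constants may depend on $w$, $\phi$ and $\eps>0$ unless we say otherwise.

All the transitions in this paper are governed by the function
\begin{equation}\label{H}
H(r):=-\frac{6\zeta(2)}{\sqrt\pi}\Big(\frac\pi4\Big)^r\cos\Big(\frac{\pi r}2\Big)\Gamma\Big(\frac12-r\Big)\frac{(2-4^r)\zeta(1-2r)}{(4-4^r)\zeta(2-2r)}\,\frac{\M w(1-r)}{\M w(1)}.
\end{equation}
For $x>0$ and odd $m\ge1$ we set
$$h(x):=\frac1{2\pi i}\int_{(\frac14)}H(r)x^r\,dr,\qquad J_m(X):=\int_\R\ph(u)\,e^{-(m-1)uL}\,h\Big(\frac{e^{muL}}X\Big)du.$$
As we shall see, the Ratios Conjecture's prediction for $\Dstar$ is
\begin{multline}\label{P}
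\Pred:=\frac{\ph(0)}L\big(\langle\log|d|\rangle-\gamma-\log\pi\big)+\frac1L\int_0^\infty\frac{e^{-x/2}+e^{-3x/2}}{1-e^{-2x}}\Big(\ph(0)-\ph\Big(\frac xL\Big)\Big)dx\\
-\frac2L\sum_{\substack{p>2\\ j\ge1}}\frac{\log p}{p^j}\Big(1+\frac1p\Big)^{-1}\ph\Big(\frac{2j\log p}L\Big)+J_1(X),
\end{multline}
where $\gamma$ is Euler's constant. Under RH one has $\langle\log|d|\rangle=\log X+\M w'(1)/\M w(1)+O(X^{-3/4+\eps})$ by \cite[Lemma 2.4]{FPS1}. The transition at $\sigma=1$ lies in the last term of \eqref{P}. If $(2\pi e)^{-r}H(r)=r^{-1}+\sum_{k\ge0}c_kr^k$ near $r=0$, then for every $K\geq1$,
\begin{equation}\label{J1}
J_1(X)=\int_1^\infty\ph(u)\,du+\sum_{k=0}^{K-1}\frac{(-1)^kc_k\ph^{(k)}(1)}{L^{k+1}}+O_K\big(L^{-K-1}\big).
\end{equation}
Logarithmic differentiation of \eqref{H} gives
$$c_0=-\log\big(2^{\frac73}e^{1+\gamma}\big)+2\frac{\zeta'(2)}{\zeta(2)}-\frac{\M w'(1)}{\M w(1)}.$$

The main theorem of \cite{FPS2} (Theorem 1.4 there) assumes GRH and the Ratios Conjecture. It states that $\Dstar$ is given by \eqref{P} and \eqref{J1} with $K=1$, up to $O(L^{-2})$. Under GRH alone and for $\sigma<2$, \cite[Theorem 1.1]{FPS2} provides a formula with error $O(X^{-\frac16(2-\sigma)+\eps})$, which is matched with the prediction up to $O(L^{-2})$. Later \v Cech \cite[Corollary 1.5]{C}, working with the Jacobi symbols of odd squarefree modulus, obtained the full prediction under GRH with error $O(X^{-\frac14(2-\sigma)+\eps})$. Neither bound reaches square-root accuracy for any $\sigma>0$. (Concerning an earlier claim of Miller \cite{Mi}, see \cite[Remark 1.4]{FPS1}.) Our first result reaches it for $\sigma\le\frac23$.

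\begin{theorem}\label{thm general}
Assume GRH. For every weight and every test function,
\begin{equation}\label{38}
\Dstar=\Pred+O\big(X^{-\frac38(2-\sigma)+\eps}\big).
\end{equation}
If the Ratios Conjecture \cite[Conjecture 3.1]{FPS2} is assumed as well, then the error term may be replaced by $O(X^{-\frac12+\eps})$, whatever the value of $\sigma$.
\end{theorem}

The exponent in \eqref{38} is limited by the zeros of $\zeta(2s)$, which enter through the squarefree condition. A suitable weight cancels them. We say that $w$ is \emph{of Riemann type} if $\M w(s)/\zeta(2s)$ is holomorphic in $\Re(s)>0$ and decreases rapidly there, that is, faster than any power of $|\Im(s)|$ in each closed vertical strip. An example is $\Phi(|x|)$, where
\begin{equation}\label{Phi}
\Phi(x):=\sum_{n\ge1}\big(2\pi^2n^4x^2-3\pi n^2x\big)e^{-\pi n^2x}
\end{equation}
is Riemann's kernel. Every weight is an $L^1$-limit of weights of Riemann type (Lemma \ref{lem dense}).

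\begin{theorem}\label{thm Riemann}
Let $w$ be of Riemann type and let $\frac12\le\Theta<1$. Suppose that $\zeta(s)$ and all quadratic Dirichlet $L$-functions have no zeros in $\Re(s)>\Theta$. Then
$$\Dstar=\Pred+\sum_{\substack{3\le m<1/(\Theta\sigma)\\ m\text{ odd}}}J_m(X)+O\big(X^{\Theta\sigma-1+\eps}\big).$$
Moreover, for each odd $m\ge3$ we have $H(1-\frac1m)<0$ and
\begin{equation}\label{Jm}
J_m(X)=\frac{X^{\frac1m-1}}{mL}\Big(H\Big(1-\frac1m\Big)\ph\Big(\frac1m\Big)+O_m\big(L^{-1}\big)\Big).
\end{equation}
\end{theorem}

Under GRH we may take $\Theta=\frac12$. For these weights the prediction then holds with error $O(X^{-\frac12+\eps})$ for all $\sigma\le1$, and with error $O(X^{-\frac12(2-\sigma)+\eps})$ for $1\le\sigma<2$. In addition, there is a phase transition at each of the points $\frac13,\frac15,\frac17,\dots$. For instance, when $\frac13<\sigma<\frac23$,
\begin{equation}\label{third}
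\Dstar-\Pred=\frac{X^{-\frac23}}{3L}\Big(H\big(\tfrac23\big)\ph\big(\tfrac13\big)+O\big(L^{-1}\big)\Big).
\end{equation}

\begin{remark}
Terms of the shape \eqref{Jm} were discovered by Bui and Florea \cite{BF} in the hyperelliptic ensemble. Our choice of weights is suggested by \cite[Theorem 1.2]{FPS1}, which treats the family of all $\chi_d$ with repetitions, with error $O(X^{-3/5+\eps})$ for $\sigma<1$ and $O(X^{\sigma/2-1+\eps})$ for $1\le\sigma<2$. Allowing repetitions amounts to weighting squarefree $d$ by $\sum_nw(n^2d/X)$, a function which is unbounded near the origin. We also note that the preprint \cite{O} asserts that $\Theta=\frac78$ is admissible. Granting this, \eqref{third} holds without GRH for $\frac13<\sigma<\frac8{21}$.
\end{remark}

Fiorilli and Miller \cite{FM} showed that square-root accuracy is best possible in the family of all Dirichlet characters, and asked about other families. For quadratic characters this question is left open in \cite[Section 1]{BF}. Our last result answers it for $\mathcal F^*(X)$, and shows that the transition at $\frac13$ is felt by every weight. Let $\mathcal T(\sigma_0)$ be the Fr\'echet space of test functions with $\sigma\le\sigma_0$, with the seminorms $\|\ph^{(j)}\|_\infty$.

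\begin{theorem}\label{thm omega}
Assume GRH and let $w$ be any weight. Let either $\sigma_0>1$ and $\delta_0=\frac12$, or $\sigma_0>\frac13$ and $\delta_0=\frac23$. Then all $\phi\in\mathcal T(\sigma_0)$ outside a meagre set satisfy
$$\limsup_{X\to\infty}X^{\delta}\big|\Dstar-\Pred\big|=\infty\qquad\text{for every }\delta>\delta_0.$$
In particular, the exponent $\frac12$ in Theorem \ref{thm general} and in \cite[Theorem 1.3]{FPS2} is optimal.
\end{theorem}

\begin{remark}
One would like to obtain the error $O(X^{-\frac12+\eps})$ from GRH alone, for all weights and all $\sigma$. We do not achieve this. It remains open for $\sigma>\frac23$ with a general weight, and for $\sigma>1$ with a weight of Riemann type. For $\sigma>2$ we obtain no asymptotic formula without the Ratios Conjecture. In each case our method would require cancellation between the prime sums of different $L$-functions in the proof of Lemma \ref{lem moment}.
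\end{remark}

\section{The transition terms and the Ratios Conjecture}

We define
$$G(s):=\frac{2\M w(s)}{(1-4^{-s})\zeta(2s)},\qquad \kappa(s):=\pi^{s-\frac12}\frac{\Gamma(\frac{1-s}2)}{\Gamma(\frac s2)},\qquad C(s):=\tfrac12\kappa(s)\big(2^{s-1}-2^{-s}\big)\zeta(2-2s).$$
Since $w$ is even and Schwartz, $s\M w(s)$ is holomorphic and rapidly decreasing in $\Re(s)>-2$. Hence $G$ is holomorphic and rapidly decreasing in $\Re(s)>\beta$, where we may take
$$\beta=\tfrac12\ \text{ always},\qquad \beta=\tfrac14\ \text{ under RH},\qquad \beta=0\ \text{ if $w$ is of Riemann type}.$$
The second case uses Littlewood's bound for $1/\zeta$ \cite[Section 14.2]{T}. In $\Re(s)<3$ the function $C$ has polynomial growth in vertical strips, and its only singularity is a simple pole at $s=1$.

\begin{lemma}\label{lem h}
We have $h(x)=1+O(x^{-1})$ for $x\ge1$, and
\begin{equation}\label{hbound}
h(x)\ll_b x^{1-b}\qquad(x>0,\ \beta<b\le1).
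\end{equation}
For $\beta<c<1$,
\begin{equation}\label{inverse}
\frac1{2\pi i}\int_{(c)}G(s)C(s)x^{-s}ds=-\frac{G(1)}4\,\frac{h(x)}x.
\end{equation}
Furthermore \eqref{J1} holds, and for weights of Riemann type so does the last assertion of Theorem~\ref{thm Riemann}.
\end{lemma}

\begin{proof}
From $\zeta(2r)=\kappa(2r)\zeta(1-2r)$ and $\kappa(1-r)=2^{1-r}\pi^{-r}\cos(\frac{\pi r}2)\Gamma(r)$ we get
$$4C(1-r)=\frac2{\sqrt\pi}\Big(\frac\pi4\Big)^r\cos\Big(\frac{\pi r}2\Big)\Gamma\Big(\frac12-r\Big)(2-4^r)\zeta(1-2r).$$
Comparing with \eqref{H}, we find that $H(r)=-4G(1-r)C(1-r)/G(1)$. Thus $H$ is holomorphic and rapidly decreasing in $\Re(r)<1-\beta$, apart from a simple pole of residue $1$ at $r=0$. The first three assertions follow by shifting contours. By Mellin inversion,
\begin{equation}\label{Mellin h}
\int_0^\infty h(x)x^{-r}\frac{dx}x=H(r)\qquad(0<\Re(r)<1-\beta).
\end{equation}

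The function $h_0(\tau):=h(e^\tau/(2\pi e))-\mathbf 1_{\tau>0}$ decays exponentially as $|\tau|\to\infty$. By \eqref{Mellin h} and analytic continuation, $\int_\R h_0(\tau)e^{-r\tau}d\tau=\sum_kc_kr^k$ near $r=0$. Since
$$J_1(X)=\int_1^\infty\ph(u)\,du+\frac1L\int_\R\ph\Big(1+\frac\tau L\Big)h_0(\tau)\,d\tau,$$
Taylor's theorem gives \eqref{J1}.

Finally let $\beta=0$ and $m\ge3$. The substitution $x=e^{muL}/X$ yields
$$J_m(X)=\frac{X^{\frac1m-1}}{mL}\int_0^\infty\ph\Big(\frac1m+\frac{\log(2\pi ex)}{mL}\Big)h(x)\,x^{\frac1m-1}\frac{dx}x,$$
so \eqref{Jm} follows from \eqref{hbound} and \eqref{Mellin h}. For $\frac12<r<1$ the four factors $\Gamma(\frac12-r)$, $2-4^r$, $\zeta(1-2r)$ and $\zeta(2-2r)$ are negative, while $\M w(1-r)>0$. Hence $H(r)<0$.
\end{proof}

We now identify $\Pred$ with the Ratios Conjecture's prediction. For the corresponding step in his family, see \v Cech \cite[Appendix B]{C}.

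\begin{proof}[Proof of the second assertion of Theorem \ref{thm general}]
Let $c'=2/\log X$. Under GRH and the Ratios Conjecture, \cite[(4.1) and Lemmas 4.1 and 4.4]{FPS2} give
$$\Dstar=\Pred-J_1(X)+I+O\big(X^{-\frac12+\eps}\big),$$
where
$$I=-\frac1{2\pi i}\int_{(c')}\Big(\frac{\Gamma(\frac14-\frac r2)}{\Gamma(\frac14+\frac r2)}+\frac{\Gamma(\frac34-\frac r2)}{\Gamma(\frac34+\frac r2)}\Big)\Big(\frac\pi8\Big)^r\zeta(1-2r)A(-r,r)\big\langle|d|^{-r}\big\rangle\,\phi\Big(\frac{iLr}{2\pi}\Big)dr$$
and
$$A(-r,r)=(2-4^r)\prod_{p>2}\frac{1-p^{2r-2}}{1-p^{-2}}=\frac{3\zeta(2)(2-4^r)}{(4-4^r)\zeta(2-2r)}.$$
By the duplication and reflection formulas, the two gamma quotients add up to $2^{1+r}\pi^{-\frac12}\cos(\frac{\pi r}2)\Gamma(\frac12-r)$. On the line of integration, \cite[Lemma 4.5]{FPS2} shows that
$$\big\langle|d|^{-r}\big\rangle=X^{-r}\frac{\M w(1-r)}{\M w(1)}+O\big((1+|r|)X^{-\frac12+\eps}\big).$$
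On this line we also have $\zeta(1-2r)\ll L(1+|r|)$ and
$$\phi\Big(\frac{iLr}{2\pi}\Big)=\int_\R\ph(u)e^{uLr}du\ll_N(1+|r|)^{-N}.$$
Therefore
$$I=\frac1{2\pi i}\int_{(c')}H(r)X^{-r}\int_\R\ph(u)e^{uLr}du\,dr+O\big(X^{-\frac12+\eps}\big)=J_1(X)+O\big(X^{-\frac12+\eps}\big).\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{thm general} and \ref{thm Riemann}}

\subsection{A first moment over primes}

In this subsection and the next we assume that $\Theta$ is as in Theorem \ref{thm Riemann}. A dash on a sum restricts it to primes $p\equiv1\bmod4$, for which we write $\chi_p:=(\frac\cdot p)$. For $n\ge1$ and any prime $p$,
\begin{equation}\label{split}
\mathbf 1_{p\equiv1\bmod4}\cdot\chi_p(n)=\frac12\Big(\Big(\frac{4n}p\Big)+\Big(\frac{-4n}p\Big)\Big).
\end{equation}
Hence the explicit formula for $\psi(y,\chi)$ gives, in the usual way (cf.\ \cite[Theorem 13.7]{MV}),
\begin{equation}\label{PNT}
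\sideset{}{'}\sum_{p\le y}\chi_p(n)\log p=\tfrac12\mathbf 1_{n=\square}\,y+O\big(y^\Theta\log^2(2ny)\big)\qquad(y\ge1).
\end{equation}

We shall average the entire function
$$B_p(s):=\big(\chi_p(2)-2^{-s}\big)L(s,\chi_p),$$
which equals $\sum_{n\text{ odd}}\chi_p(2n)n^{-s}$ for $\Re(s)>1$. The character $\chi_p$ is even, so $L(s,\chi_p)=p^{\frac12-s}\kappa(s)L(1-s,\chi_p)$. It follows that
\begin{equation}\label{FE}
B_p(s)=p^{\frac12-s}\,2^{-s}\kappa(s)\sum_{n\ge1}(-1)^n\chi_p(n)n^{s-1}\qquad(\Re(s)<0).
\end{equation}
First moments over prime conductors go back to Jutila \cite{J}. The argument below, which combines a functional equation with convexity, is a one-variable form of the multiple Dirichlet series method used in \cite{C} and \cite{GZ}. What matters for us is that it applies well to the left of the critical line.

\begin{lemma}\label{lem moment}
Uniformly for $y\ge2$ and $0\le\Re(s)\le\frac12$,
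$$Z(y,s):=\sideset{}{'}\sum_{p\le y}\frac{\log p}{\sqrt p}B_p(s)=C(s)\frac{y^{1-s}}{1-s}+O\big((1+|s|)^2y^{\Theta-\frac12\Re(s)+\eps}\big).$$
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and let $R(y,s):=Z(y,s)-C(s)y^{1-s}/(1-s)$.

On the line $\Re(s)=1+\eta$ we insert the Dirichlet series of $B_p$. As $2n$ is never a square for odd $n$, \eqref{PNT} and partial summation give $Z(y,s)\ll y^{\Theta-\frac12+\eta}$. On this line $C(s)\ll1+|s|$, and so $R(y,s)\ll y^{\Theta-\frac12+\eta}$.

On the line $\Re(s)=-\eta$ we use \eqref{FE}, the bound $\kappa(s)\ll1+|s|$, and the estimate
$$\sideset{}{'}\sum_{p\le y}\frac{\chi_p(n)\log p}{p^s}=\tfrac12\mathbf 1_{n=\square}\frac{y^{1-s}}{1-s}+O\big((1+|s|)y^{\Theta+\eta}\log^2(2ny)\big).$$
Since $2^{-s}\sum_{k\geq1}(-1)^kk^{2s-2}=(2^{s-1}-2^{-s})\zeta(2-2s)$, the main terms add up to $C(s)y^{1-s}/(1-s)$. Thus $R(y,s)\ll(1+|s|)^2y^{\Theta+2\eta}$.

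Now $(1-s)^2(s+2)^{-4}y^{s/2}R(y,s)$ is holomorphic and of polynomial growth in the strip $-\eta\le\Re(s)\le1+\eta$, and it is $O(y^{\Theta+2\eta})$ on both edges. The Phragm\'en--Lindel\"of principle extends this bound to the strip, which proves the lemma.
\end{proof}

\subsection{The prime sum}

We fix $c$ with $\beta<c\le\frac12$ and allow implied constants to depend on it. Let
$$T_p(X):=\sumd\chi_{8d}(p).$$
Since $w$ is even, $T_p(X)=0$ unless $p\equiv1\bmod4$. In that case, with $q$ running over primes,
$$\chi_p(2)\prod_{q\nmid2p}\Big(1+\frac{\chi_p(q)}{q^s}\Big)=\frac{B_p(s)}{(1-4^{-s})(1-p^{-2s})\zeta(2s)}.$$
Mellin inversion and a shift of contour then give
\begin{equation}\label{Tp}
T_p(X)=\frac1{2\pi i}\int_{(c)}G(s)X^s\frac{B_p(s)}{1-p^{-2s}}\,ds.
\end{equation}

\begin{lemma}\label{lem reduction}
We have $W^*(X)=\frac12G(1)X+O(X^c)$ and
$$\Dstar-\Pred=-\frac2{LW^*(X)}\sum_p\frac{\log p}{\sqrt p}\,\ph\Big(\frac{\log p}L\Big)T_p(X)-J_1(X)+O\big(\|\ph\|_\infty X^{c-1}\big).$$
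The implied constant depends on $\phi$ only through an upper bound for $\sigma$.
\end{lemma}

\begin{proof}
The explicit formula \cite[Lemma 2.1]{FPS1}, which is unconditional, expresses $\Dstar$ as the sum of the first two terms of \eqref{P} and
\begin{equation}\label{primes}
-\frac2L\sum_{p>2}\sum_{j\ge1}\frac{\log p}{p^{j/2}}\,\ph\Big(\frac{j\log p}L\Big)\big\langle\chi_{8d}(p^j)\big\rangle.
\end{equation}
For even $j$ we have, uniformly in $p>2$,
$$\sumd\chi_{8d}(p^j)=\frac1{2\pi i}\int_{(2)}G(s)X^s\frac{(1-2^{-s})\zeta(s)}{1+p^{-s}}\,ds=\frac{G(1)X}{2(1+p^{-1})}+O(X^c).$$
The same computation without the factor $1+p^{-s}$ evaluates $W^*(X)$. So the even $j$ in \eqref{primes} produce the third term of \eqref{P}, with an admissible error.

For odd $j$ we have $\chi_{8d}(p^j)=\chi_{8d}(p)$. The convexity bound for $L(s,\chi_p)$ and \eqref{Tp} give $T_p(X)\ll X^cp^{\frac12-\frac c4}$. The odd $j\ge3$ therefore contribute $O(\|\ph\|_\infty X^{c-1})$, and only $j=1$ remains.
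\end{proof}

\begin{lemma}\label{lem primes}
Let $P\ge2$. Let $g$ be smooth on $[2,\infty)$, vanish on $[P,\infty)$, and satisfy $|g(y)|+|yg'(y)|\ll1$. Then
$$\sum_p\frac{\log p}{\sqrt p}g(p)T_p(X)=-\frac{G(1)X}4\sum_{\substack{m\geq1\\ m\text{ odd}}}\int_2^\infty g(y)\,h\Big(\frac{y^m}X\Big)\frac{dy}{y^m}+O\big(X^cP^{\Theta-\frac c2+\eps}\big).$$
\end{lemma}

\begin{proof}
For $\Re(s)=c$, the function $g_s(y):=g(y)/(1-y^{-2s})$ satisfies $|g_s(y)|+|yg_s'(y)|\ll1+|s|$ on $[2,\infty)$. By Lemma \ref{lem moment} and partial summation,
$$\sideset{}{'}\sum_p\frac{\log p}{\sqrt p}g_s(p)B_p(s)=C(s)\int_2^\infty g(y)\frac{y^{-s}}{1-y^{-2s}}\,dy+O\big((1+|s|)^3P^{\Theta-\frac c2+\eps}\big).$$
We multiply by $G(s)X^s$ and integrate as in \eqref{Tp}. The rapid decay of $G$ takes care of the error term. In the main term we expand $y^{-s}/(1-y^{-2s})=\sum_{m\text{ odd}}y^{-ms}$, which converges absolutely and uniformly, and apply \eqref{inverse} with $x=y^m/X$.
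\end{proof}

\begin{proof}[Proof of \eqref{38} and of Theorem \ref{thm Riemann}]
We take $g(y)=\ph(\log y/L)$ and $P=X^\sigma$, and put
$$J_m^+(X):=\frac1L\int_2^\infty g(y)\,h\Big(\frac{y^m}X\Big)\frac{dy}{y^m}.$$
As $h$ is bounded, $\sum_m|J_m^+(X)|\ll1$. Lemmas \ref{lem reduction} and \ref{lem primes} therefore give
\begin{equation}\label{master}
\Dstar-\Pred=\sum_{m\text{ odd}}J_m^+(X)-J_1(X)+O\big(X^{c-1+\sigma(\Theta-\frac c2)+\eps}\big).
\end{equation}
Extending the integral in $J_m^+(X)$ to $(0,\infty)$ turns it into $J_m(X)$. By \eqref{hbound} with $b=c$,
\begin{equation}\label{complete}
J_m^+(X)=J_m(X)+O_m\big(X^{c-1}\big)\qquad\text{if }mc<1.
\end{equation}
For $\beta<b\le1$ and $M\ge3$, \eqref{hbound} also gives
\begin{equation}\label{tail}
\sum_{m\ge M}|J_m^+(X)|\ll_b X^{b-1}\int_2^Py^{-Mb}\,dy.
\end{equation}

Under GRH, for an arbitrary weight, we have $\Theta=\frac12$ and $\beta=\frac14$. We choose $b=c=\frac14+\eps$ and $M=3$. Then \eqref{tail} is $O(X^{-\frac34+\frac\sigma4+\eps})$, and the error term in \eqref{master} is $O(X^{-\frac34+\frac{3\sigma}8+2\eps})$. Together with \eqref{complete} for $m=1$, this proves \eqref{38}.

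If $w$ is of Riemann type, then $\beta=0$. Let $M$ be the least odd integer with $M\ge\max(3,1/(\Theta\sigma))$. We choose $b=1/M$ and $c=\eps<1/M$. Then \eqref{tail} is $O(X^{\Theta\sigma-1}\log X)$, and \eqref{complete} applies to every $m<M$. With Lemma \ref{lem h}, this proves Theorem \ref{thm Riemann}.
\end{proof}

\subsection{Weights of Riemann type}

Termwise integration of \eqref{Phi} shows that
$$\M\Phi(s)=s(2s-1)\pi^{-s}\Gamma(s)\zeta(2s)=\xi(2s).$$
The functional equation of $\xi$ gives $\Phi(x)=x^{-1/2}\Phi(1/x)$, and all terms of \eqref{Phi} are positive for $x\ge1$. Hence $\Phi$ is positive on $(0,\infty)$ and flat at $0$, meaning that it tends to zero there with all its derivatives. Thus $\Phi(|x|)$ is indeed a weight of Riemann type.

\begin{lemma}\label{lem dense}
Every weight is a limit in $L^1(\R)$ of weights of Riemann type.
\end{lemma}

\begin{proof}
It suffices to approximate, on $(0,\infty)$, a nonzero function $v\ge0$ in $C_c^\infty(0,\infty)$. Let $v_z(x):=\sum_nv(n^2x)$, the sum being over the $n\ge1$ with no prime factor $p\le z$. Then $\|v_z-v\|_1\ll1/z$, and
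$$\M v_z(s)=\M v(s)\,\zeta(2s)\prod_{p\le z}(1-p^{-2s}).$$
The only pole of this function is at $s=\frac12$, with residue $a>0$, say. Hence $v_z(x)-ax^{-1/2}$ is flat at $0$.

To remove the singularity we use $\vartheta(x):=2\sum_{n\ge1}e^{-\pi n^2x}$. It has Mellin transform $2\pi^{-s}\Gamma(s)\zeta(2s)$, and $\vartheta(x)-x^{-1/2}+1$ is flat at $0$. For $\eta>0$ and $\lambda\ge1$ put
$$w(x):=v_z(x)-a\sqrt\lambda\,\vartheta(\lambda x)+\eta\Phi(x)\qquad(x>0).$$
Then $w-a\sqrt\lambda$ is flat at $0$, so $w$ extends to an even Schwartz function. The formulas above show that $\M w(s)/\zeta(2s)$ is holomorphic and rapidly decreasing in $\Re(s)>0$.

It remains to arrange that $w\geq0$. Comparison with an integral gives $\vartheta(x)<x^{-1/2}$, and considering $x\to0$ and $x\to\infty$ we obtain $x^{-1/2}-\vartheta(x)\gg\min(1,x^{-1/2})$. Consequently $x^{-1/2}-\sqrt\lambda\,\vartheta(\lambda x)\gg1$ for $x\le1\le\lambda$. So $w>0$ on an interval $(0,x_0]$ that does not depend on $\lambda$. On $[x_0,\infty)$ we have $\Phi(x)\gg e^{-\pi x}$ and $\vartheta(\lambda x)\ll e^{-\pi\lambda x}$, so $w>0$ there too once $\lambda$ is large. Finally $\|w-v\|_1\ll z^{-1}+\eta+a\lambda^{-1/2}$, and we choose $z$, $\eta$ and $\lambda$ in this order.
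\end{proof}

\section{Proof of Theorem \ref{thm omega}}

Throughout this section we assume GRH. A countable union of meagre sets is meagre, so it is enough to fix $\delta\in(\delta_0,\frac34)$ and refute the following hypothesis:
\begin{equation}\label{hyp}
\big\{\phi\in\mathcal T(\sigma_0):\Dstar-\Pred=O_\phi(X^{-\delta})\big\}\quad\text{is not meagre}.
\end{equation}
We first localize the prime sum, and then average over $X$ in order to remove the zeros of $\zeta(2s)$. For a real function $V\in C_c^\infty(0,\infty)$, let
\begin{align*}
S_w(X,Y)&:=\sum_p\frac{\log p}{\sqrt p}V\Big(\frac pY\Big)T_p(X),\\
M_w(X,Y)&:=-\frac{G(1)X}4\int_0^\infty V\Big(\frac yY\Big)h\Big(\frac yX\Big)\frac{dy}y=\frac1{2\pi i}\int_{(\frac34)}G(s)C(s)\,\M V(1-s)X^sY^{1-s}ds,
\end{align*}
where the last equality comes from \eqref{inverse}.

\begin{lemma}\label{lem local}
Suppose that \eqref{hyp} holds. Fix $0<\alpha<\sigma_0$ and a continuous function $k$ on $(0,\infty)$ with $k(t)\ll_N\min(t,t^{-1})^N$ for every $N$. Then
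$$\int_0^\infty\big(S_w(Xt,X^\alpha)-M_w(Xt,X^\alpha)\big)k(t)\frac{dt}t\ll_{V,k,\alpha}X^{1-\delta+\eps}.$$
\end{lemma}

\begin{proof}
Fix a large $X_0$. By the explicit formula, the maps $\phi\mapsto X^\delta(\Dstar-\Pred)$ with $X\ge X_0$ are continuous linear functionals on $\mathcal T(\sigma_0)$, and they are locally bounded in $X$. By \eqref{hyp} and the Banach--Steinhaus theorem \cite[Theorem 2.5]{R} they are equicontinuous. Thus there is an integer $j_0$ such that, uniformly in $\phi\in\mathcal T(\sigma_0)$,
$$\Dstar-\Pred\ll X^{-\delta}\max_{j\le j_0}\|\ph^{(j)}\|_\infty.$$

Fix a small $\eta>0$ and let $X^\eta\le Y\le X^{\sigma_0-\eta}$. For large $X$, the choice $\ph(u)=V(e^{|u|L}/Y)$ defines an element of $\mathcal T(\sigma_0)$ with $\|\ph^{(j)}\|_\infty\ll L^j$. We apply Lemma \ref{lem reduction} with $c=1-\delta$. By \eqref{hbound}, the range $u<0$ contributes $O(X^{-\delta})$ to $J_1(X)$. It follows that
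$$S_w(X,Y)-M_w(X,Y)\ll X^{1-\delta+\eps}.$$
If $\eta$ is small enough, this covers the part $X^{-\eta}\le t\le X^\eta$ of the integral. The rest is negligible by the decay of $k$, since trivially $|S_w(X,Y)|+|M_w(X,Y)|\ll XY$ for all $X>0$ and $Y\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm omega} for $\sigma_0>\frac13$ and $\delta_0=\frac23$]
The function $\widetilde w(x):=\int_0^\infty w(x/t)\Phi(t)\,dt/t$ is a weight with Mellin transform $\M w(s)\xi(2s)$, so it is of Riemann type. Let $\widetilde G$ and $\widetilde h$ be the functions attached to it. Integrating $S_w(Xt,Y)$ and $M_w(Xt,Y)$ against $\Phi(t)\,dt/t$ gives $S_{\widetilde w}(X,Y)$ and $M_{\widetilde w}(X,Y)$. Hence, with $Y=X^{1/3}$, Lemma \ref{lem local} shows that
$$S_{\widetilde w}(X,Y)-M_{\widetilde w}(X,Y)\ll X^{1-\delta+\eps}.$$
On the other hand, we may apply Lemma \ref{lem primes} to $\widetilde w$ with $c=\eps$. The term $m=1$ is $M_{\widetilde w}(X,Y)$, and the terms $m\ge5$ are $O(XY^{-4})$. Therefore
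$$S_{\widetilde w}(X,Y)-M_{\widetilde w}(X,Y)=-\frac{\widetilde G(1)}4X^{\frac13}\int_0^\infty V(v)\widetilde h(v^3)\frac{dv}{v^3}+O\big(X^{\frac16+\eps}\big).$$
Since $\widetilde h\not\equiv0$, we can choose $V$ so that the integral is nonzero. This contradicts $\delta>\frac23$.
\end{proof}

In the remaining case we follow Landau's method and exhibit a singularity of a Mellin transform. It comes from Chebyshev's bias in the dual sum \eqref{FE}.

\begin{proof}[Proof of Theorem \ref{thm omega} for $\sigma_0>1$ and $\delta_0=\frac12$]
Let $k$ be the function whose Mellin transform is
$$\M k(s)=e^{s^2}s(2s-1)(1-4^{-s})\zeta(2s).$$
This is entire and rapidly decreasing, so $k$ is admissible in Lemma \ref{lem local}. Moreover,
$$G_1(s):=G(s)\M k(s)=2e^{s^2}s(2s-1)\M w(s)$$
is holomorphic and rapidly decreasing in $\Re(s)>-2$. For $p\equiv1\bmod4$ with $p\asymp X$, formula \eqref{Tp}, taken on the line $\Re(s)=2$, gives
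$$\int_0^\infty T_p(Xt)k(t)\frac{dt}t=\frac1{2\pi i}\int_{(2)}G_1(s)X^sB_p(s)\,ds+O(X^{-2}).$$
We move the contour to $\Re(s)=-1$ and insert \eqref{FE}. The main term becomes $\sqrt p\sum_n\chi_p(n)f_n(p/X)$, where
$$f_n(v):=\frac{(-1)^n}{2\pi i}\int_{(-1)}G_1(s)\kappa(s)(2v)^{-s}n^{s-1}ds\ll\frac v{n^2}.$$
Note that $M_w(Xt,X)/X$ depends only on $t$. Lemma \ref{lem local} with $\alpha=1$ therefore shows that, for some constant $a_V$,
\begin{equation}\label{U}
U(X):=\sideset{}{'}\sum_p(\log p)V\Big(\frac pX\Big)\sum_{n\ge1}\chi_p(n)f_n\Big(\frac pX\Big)=a_VX+O\big(X^{1-\delta+\eps}\big).
\end{equation}

The function $U$ vanishes for small $X$. For $\Re(z)>1$, absolute convergence gives
\begin{equation}\label{Landau}
\int_0^\infty U(X)X^{-z}\frac{dX}X=\sum_{n\ge1}D_n(z)\int_0^\infty V(v)f_n(v)v^z\frac{dv}v,\qquad D_n(z):=\sideset{}{'}\sum_p\frac{\chi_p(n)\log p}{p^z}.
\end{equation}
By \eqref{PNT}, $(z-1)D_n(z)$ is holomorphic in $\Re(z)>\frac12$, where it is $O(\log^2 2n)$ locally uniformly. So \eqref{Landau} persists in this half-plane by continuation. By \eqref{U} and $\delta>\frac12$, the continuation of the left-hand side is holomorphic at $z=\frac12$.

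Now let $\chi$ be either of the characters $(\frac{\pm4n}\cdot)$, and let $\frac12<z\le\frac34$. Separating the squares of primes, we see that the continuation of $\sum_p\chi(p)p^{-z}\log p$ equals
$$-\frac{L'}L(z,\chi)-\frac1{2z-1}+O(\log2n).$$
Under GRH, the partial fraction expansion of $L'/L$ gives $(z-\frac12)\frac{L'}L(z,\chi)\ll\log2n$. By \eqref{split}, $(z-\frac12)D_n(z)\ll\log2n$ in this range, and
$$\lim_{z\to\frac12^+}\big(z-\tfrac12\big)D_n(z)=-\nu_n,\qquad \nu_n:=\tfrac12\big(1+m_n^++m_n^-\big)\ge\tfrac12,$$
where $m_n^\pm\geq0$ is the order of vanishing of $L(s,(\frac{\pm4n}\cdot))$ at $s=\frac12$.

We multiply \eqref{Landau} by $z-\frac12$ and let $z\to\frac12^+$. Dominated convergence yields
$$\int_0^\infty V(v)\sum_{n\ge1}\nu_nf_n(v)\frac{dv}{\sqrt v}=0.$$
As $V$ is arbitrary, the continuous function $\sum_n\nu_nf_n$ vanishes identically. By the injectivity of the Mellin transform,
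$$G_1(s)\,\kappa(s)\sum_{n\ge1}(-1)^n\nu_nn^{s-1}=0\qquad(\Re(s)=-1).$$
The three factors are holomorphic in $-2<\Re(s)<0$. None of them vanishes identically, because $w\ne0$ and $\nu_1>0$. This contradiction refutes \eqref{hyp}.
\end{proof}

\end{document}
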